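# A short proof of the wavefront set characterization of basic Arthur packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru, Mason-Brown and Okada characterized the basic Arthur packets of a reductive $p$-adic group, inner to split, by the canonical unramified wavefront set. Their argument rests on a wavefront set formula established in two long papers. We give a short proof of both results. One lemma on sequences covers all groups of types $B$, $C$, $D$, including the spin blocks. The non-split exceptional groups are treated by Schur orthogonality and a count.

## 1. Introduction

Let $\mathsf k$ be a $p$-adic field whose residue field $\mathbb F_q$ has sufficiently large characteristic. Let $\mathbf G$ be a connected reductive $\mathsf k$-group, inner to split, with dual group $G^\vee$. The irreducible representations of $\mathbf G(\mathsf k)$ with unipotent cuspidal support are labelled $X=X(s,n,\rho)$, where $s\in G^\vee$ is semisimple, $\mathrm{Ad}(s)n=qn$, and $\rho$ is a representation of a component group [L4, Sol]. Put $\mathbb O^\vee_X=G^\vee n$. The class of $s$ is the *infinitesimal character*, and it is *real* if $s$ has trivial compact part. It is preserved by the Aubert–Zelevinsky involution $\mathrm{AZ}$.

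**Definition 1.1.** Let $\mathbb O^\vee$ be a nilpotent orbit with $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $\Pi_h$ be the set of representations $X(q^{h/2},n,\rho)$ of $\mathbf G(\mathsf k)$. The *basic Arthur packet* of $\mathbb O^\vee$ is
$$\Pi^{\mathsf{Art}}_{\mathbb O^\vee}=\{X\in\Pi_h \mid \mathrm{AZ}(X)\text{ is tempered}\}.$$

Write $\underline{\mathrm{WF}}$ for the canonical unramified wavefront set and $D$ for Achar's duality. The following is the main theorem of [CMO].

**Theorem 1.2.** *We have*
$$\Pi^{\mathsf{Art}}_{\mathbb O^\vee}=\{X\in\Pi_h\mid \underline{\mathrm{WF}}(X)\le D(\mathbb O^\vee,1)\}.$$
*Moreover, $\underline{\mathrm{WF}}(X)\ge D(\mathbb O^\vee,1)$ for all $X\in \Pi_h$. Thus the packet, when nonempty, is the subset of $\Pi_h$ on which $\underline{\mathrm{WF}}$ is minimal.*

The packet is always nonempty for split groups. In general the proviso is needed: for $\mathrm{GL}_2$ of a quaternion algebra and $\mathbb O^\vee=(3,1)$, the packet is empty and $\Pi_h$ is not.

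In [CMO] the theorem is deduced in a few lines from the next formula, which is the main result of [CMO1, CMO2] and contains all the difficulty. We prove the formula without using those results.

**Theorem 1.3.** *If $X$ has real infinitesimal character, then $\underline{\mathrm{WF}}(X)$ is the single element $D(\mathbb O^\vee_{\mathrm{AZ}(X)},1)$.*

As in [CMO1, CMO2], we first pass to a branching problem for Weyl groups, called *faithfulness* there. The simplification lies in its solution.

- For classical groups, we split one sequence into two (Lemma 4.1). The wavefront set is then determined by counting repeated entries.
- For the inner forms of $E_6$ and $E_7$, formal degrees give an upper bound (Lemma 3.5), and a count shows that it is attained. We never need to know which Weyl group representation belongs to which orbit.
- For the split exceptional groups, two older theorems on character sheaves leave sixteen orbits, which fit in one table.

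Sums of symbols were used for related purposes by Lusztig [L3] and Waldspurger [Wa]. The closure order in the spin blocks was studied by Xia [Xi]. Maximizing the $a$-function over parahoric subgroups is an idea of Lusztig [L8]. The link between formal degrees and the $a$-function appears in work of Guilhot and Parkinson [GP].

## 2. Preliminaries

Up to an unramified twist, a representation with real infinitesimal character is pulled back from the adjoint group, compatibly with parameters and parahoric restriction [Sol]. So we take $\mathbf G$ simple and adjoint, with absolute Weyl group $W$. We write $a(\mathbb O^\vee)$ for the dimension of the Springer fibre of $\mathbb O^\vee$. The (generalized) Springer correspondence is normalized so that the trivial representation has the largest orbit.

### 2.1. Duality for nilpotent orbits

Let $\mathcal N_{o,\bar c}$ be the set of pairs $\xi=(\mathbb O,\bar C)$, with $\mathbb O$ a nilpotent orbit of $\mathbf G$ and $\bar C$ a class in Lusztig's quotient $\bar A(\mathbb O)$. Let $d$ and $d_S$ be the Barbasch–Vogan and Sommers dualities [So]. We use the following facts from [Ac].

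An element $\xi$ is determined by $\mathrm{pr}_1\xi=\mathbb O$ and $d_S\xi$. The order is given by $\xi\le\xi'$ if $\mathrm{pr}_1\xi\le\mathrm{pr}_1\xi'$ and $d_S\xi\ge d_S\xi'$, and one has $(\mathbb O,1)\le(\mathbb O,\bar C)$. The map $D$ reverses order and satisfies $\mathrm{pr}_1D=d_S$ and $\xi\le D^2\xi$. Finally, $D(\mathbb O^\vee,1)$ has $\mathrm{pr}_1=d(\mathbb O^\vee)$ and $d_S=\mathbb O^\vee$.

If $d_S\xi\ge\mathbb O^\vee$, then $D\xi\ge(\mathbb O^\vee,1)$, so $\xi\le D^2\xi\le D(\mathbb O^\vee,1)$. Hence
$$\xi\le D(\mathbb O^\vee,1)\iff d_S\xi\ge\mathbb O^\vee. \tag{2.1}$$
Call $\xi$ *extremal* if $\xi=D(d_S\xi,1)$, that is, if $\mathrm{pr}_1\xi=d(d_S\xi)$. For example, $(\mathbb O,1)$ is extremal when $\mathbb O$ is special.

### 2.2. Wavefront sets

For a face $c$ of the building, let $P_c$ be the parahoric subgroup, $U_c$ its pro-unipotent radical, $\mathbf L_c$ its reductive quotient, and $W_c\subset W$ the absolute Weyl group of $\mathbf L_c$. A *type* is an irreducible unipotent representation $\tau$ of some $\mathbf L_c(\mathbb F_q)$. It is a type *of $X$* if it occurs in $X^{U_c}$.

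A type belongs to a family $\mathcal F$ of $W_c$ [L1]. Let $F_0\in\mathcal F$ be the special representation and $a(\tau)$ its $a$-value. The Kawanaka wavefront set $\mathbb O_\tau$ is the special orbit of $\mathbf L_c$ attached to $\mathcal F\otimes\mathrm{sgn}$. It lifts to an element $\xi(\tau)\in\mathcal N_{o,\bar c}$, described as follows [So, Ok]:

- $\mathrm{pr}_1\xi(\tau)$ is the saturation of $\mathbb O_\tau$;
- $\mathbb O^\vee(\tau):=d_S\xi(\tau)$ is the orbit with Springer representation $j_{W_c}^WF_0$. In particular $a(\mathbb O^\vee(\tau))=a(\tau)$.

These data depend only on $(W_c,\mathcal F)$. If $W_c$ is parabolic, then $\xi(\tau)$ has $\bar C=1$. We call $\tau$ extremal if $\xi(\tau)$ is.

By Okada's definition [Ok], which builds on [BM2],
$$\underline{\mathrm{WF}}(X)=\max\{\xi(\tau)\mid \tau\text{ a type of }X\}.$$
This is the definition in the formula that [CMO] invokes. It is paraphrased there through the local character expansion; see the introduction of [Ok] for the comparison.

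The lift is increasing in the orbit and unchanged by saturation to a larger $\mathbf L_c$ [Ok]. If $\tau$ occurs in the Harish-Chandra induction of $\tau'$, then by [TT] and duality
$$\mathrm{Sat}\,\mathbb O_{\tau'}\le\mathbb O_\tau\le\mathrm{Ind}\,\mathbb O_{\tau'}. \tag{2.2}$$
So upper bounds on $\xi(\tau)$ need only be checked at vertices.

Every element of $\mathcal N_{o,\bar c}$ is the lift of a distinguished, hence special, orbit at some face of the split form [So]. Truncated induction to a vertex preserves $\mathbb O^\vee(\tau)$ and does not decrease $\xi(\tau)$. By (2.1), it follows that
$$\text{each } D(\mathbb O^\vee,1)\text{ is attached to a family at a vertex of the split form.}\tag{2.3}$$

### 2.3. Real infinitesimal character

Representations with real infinitesimal character lie in blocks indexed by the cuspidal triples of the generalized Springer correspondence of $G^\vee$ whose central character defines the inner form $\mathbf G$. Fix such a triple. It has a relative Weyl group $W_L$ and a map $E\mapsto\mathbb O^\vee(E)$ on $\mathrm{Irr}\,W_L$ [L2].

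The block is generated by a cuspidal type $\sigma$, whose Hecke algebra comes from an affine Weyl group $\mathcal W$ with linear part $W_L$ [L4]. The Harish-Chandra series of $\sigma$ at a face $c$ is $\{\tau_F\mid F\in\mathrm{Irr}\,\mathcal W_c\}$, and $\mathcal W_c$ embeds in $W_L$. We say that $\tau_F$ *occurs in* a representation of $W_L$ if $F$ occurs in its restriction to $\mathcal W_c$.

**Proposition 2.1.** *To each $X$ in the block with real infinitesimal character one can attach a representation $V_X$ of $W_L$ with the following properties.*

1. *Up to conjugacy, the types of $X$ are those occurring in $V_X$.*
2. *Every constituent $E$ of $V_X$ satisfies $\mathbb O^\vee(E)\ge\mathbb O^\vee_{\mathrm{AZ}(X)}$, with equality for at least one.*
3. *Every $E\in\mathrm{Irr}\,W_L$ occurs in some $V_X$ with $\mathrm{AZ}(X)$ tempered and $\mathbb O^\vee_{\mathrm{AZ}(X)}=\mathbb O^\vee(E)$.*

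*Proof.* This is standard; see also the background sections of [CMO2]. The representation $X$ gives a module over a graded Hecke algebra containing $\mathbb C[W_L]$. Let $V_X$ be its restriction to $W_L$. Under Tits deformation, parahoric restriction becomes restriction to $\mathcal W_c$, and $\mathrm{AZ}$ becomes tensoring with $\mathrm{sgn}$ [BM1, BC]. This gives (1).

Write $\mathrm{AZ}(X)=X(s,n,\rho)$. After tensoring with $\mathrm{sgn}$, its standard module restricts to the $\rho$-part of the cohomology of the generalized Springer fibre of $n$ [L5]. The top degree is nonzero and its constituents have orbit $G^\vee n$. All other constituents have larger orbits. The other composition factors of the standard module also have larger orbits, so the top degree belongs to $V_X$. This gives (2). Taking the tempered parameter attached to $E$ gives (3). ∎

### 2.4. Springer representations

Let $A(\mathbb O^\vee)$ be the component group in the adjoint form of $G^\vee$. Let $\mathcal G_{\mathcal F}$ be Lusztig's finite group attached to a family $\mathcal F$.

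**Theorem 2.2.** *Let $\mathcal F$ be a family of $W_c$, and let $\mathbb O^\vee$ be the orbit with Springer representation $j_{W_c}^WF_0$.*

1. *(Achar–Aubert [AA, §§3–4].) If $E\in\mathrm{Irr}\,W$ and $E|_{W_c}$ contains a member of $\mathcal F$, then $\mathbb O^\vee(E)\le\mathbb O^\vee$.*
2. *(Geck–Hézard [GH, §§2–3].) If $c$ is a vertex of the split form and $|\mathcal G_{\mathcal F}|=|A(\mathbb O^\vee)|$, then $E|_{W_c}$ contains a member of $\mathcal F$ for every $E$ with $\mathbb O^\vee(E)=\mathbb O^\vee$.*

In [GH], part (2) says that every irreducible local system on $\mathbb O^\vee$ is the restriction of a character sheaf in the family. The form above is the case of local systems of Springer type, since the principal series sheaf labelled by $F$ restricts to the unipotent variety as $\mathrm{Ind}_{W_c}^WF$ [L3].

## 3. Main results

Everything follows from the next statement, which does not involve the field $\mathsf k$.

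**Theorem 3.1.** *Let $E\in\mathrm{Irr}\,W_L$.*

**(A)** *Every type $\tau$ occurring in $E$ satisfies $\mathbb O^\vee(\tau)\ge\mathbb O^\vee(E)$.*

**(B)** *Some extremal type $\tau$ occurring in $E$ satisfies $\mathbb O^\vee(\tau)=\mathbb O^\vee(E)$.*

*Proof of Theorem 1.3.* By Proposition 2.1, (A) and (2.1), every type of $X$ has $\xi(\tau)\le D(\mathbb O^\vee_{\mathrm{AZ}(X)},1)$. By Proposition 2.1(2) and (B), equality is attained. ∎

**Lemma 3.2.** *If $Y\in\Pi_h$, then $\mathbb O^\vee_Y\le\mathbb O^\vee$, with equality if and only if $Y$ is tempered.*

*Proof.* Write $Y=X(q^{h/2},n,\rho)$ and grade $\mathfrak g^\vee$ by $\mathrm{ad}\,h$. The map $\mathrm{ad}\,e:\mathfrak g^\vee_0\to\mathfrak g^\vee_2$ is onto, so $\mathbb O^\vee$ meets $\mathfrak g_2^\vee$ densely. Since $n\in\mathfrak g_2^\vee$, the inequality follows.

Choose a triple for $n$ with neutral element $h'\in\mathfrak g^\vee_0$. Then $Y$ is tempered exactly when $h'=h$, and in that case $n\in\mathbb O^\vee$. Conversely, if $n\in\mathbb O^\vee$, then $h'$ and $h$ have the same length. The element $h-h'$ centralizes the triple, so it is orthogonal to $h'$, and therefore zero. ∎

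*Proof of Theorem 1.2.* Let $X\in\Pi_h$ and $Y=\mathrm{AZ}(X)$. By Theorem 1.3, Lemma 3.2 and (2.1), we have $\underline{\mathrm{WF}}(X)=D(\mathbb O^\vee_Y,1)\ge D(\mathbb O^\vee,1)$. The reverse inequality holds exactly when $\mathbb O_Y^\vee\ge\mathbb O^\vee$, that is, when $Y$ is tempered. ∎

### 3.1. Three general lemmas

We prove Theorem 3.1 by induction on the rank.

**Lemma 3.3.** *In the Iwahori block of a split group, (A) holds. In that block, (B) holds whenever $E$ corresponds to a trivial local system.*

*Proof.* Here $W_L=W$, and $\tau_F$ lies in the family of $F$. So (A) is Theorem 2.2(1). For (B), choose a family as in (2.3). Then $E=j_{W_c}^WF_0$, so $F_0$ occurs in $E|_{W_c}$. ∎

**Lemma 3.4.** *If $\mathbb O^\vee(E)$ is not distinguished, then (A) holds for $E$.*

*Proof.* Take $X$ as in Proposition 2.1(3). Then $\mathrm{AZ}(X)$ is a summand of a representation induced from a discrete series $\delta$ of a proper Levi subgroup $\mathbf M$. This $\delta$ has real infinitesimal character, and $\mathbb O^\vee_\delta$ saturates to $\mathbb O^\vee(E)$.

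By the Mackey formula, any type $\tau$ of $X$ occurs, up to conjugacy, in the Harish-Chandra induction of a type $\tau'$ of $\mathrm{AZ}(\delta)$. By induction, the $M^\vee$-orbit $\mathbb O_1:=\mathbb O^\vee(\tau')$ satisfies $\mathbb O_1\ge\mathbb O^\vee_\delta$.

Let $F'$ be the special representation in the family of $\tau'$. Let $\mathcal F$ be the family of $W_c$ with wavefront set $\mathrm{Ind}\,\mathbb O_{\tau'}$, and let $\mathbb O_2$ be its orbit in $\mathfrak g^\vee$. By (2.2), $\mathbb O^\vee(\tau)\ge\mathbb O_2$.

The family $\mathcal F\otimes\mathrm{sgn}$ is obtained by truncated induction from that of $F'\otimes\mathrm{sgn}$. So $\mathcal F$ meets $\mathrm{Ind}_{W_c\cap W_M}^{W_c}F'$. Hence it meets the restriction to $W_c$ of $\mathrm{Ind}_{W_M}^W j(F')$. This representation lies in the cohomology of the Springer fibre of $G^\vee\mathbb O_1$ [AL], so all its constituents have orbit $\ge G^\vee\mathbb O_1$. Theorem 2.2(1) now gives $\mathbb O_2\ge G^\vee\mathbb O_1\ge\mathbb O^\vee(E)$. ∎

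**Lemma 3.5.** *If $\mathbb O^\vee(E)$ is distinguished and $\tau$ occurs in $E$, then $a(\tau)\le a(\mathbb O^\vee(E))$.*

*Proof.* The claim is independent of $\mathsf k$, so we may let $q\to\infty$. Take $X$ as in Proposition 2.1(3). Then $Y=\mathrm{AZ}(X)$ is square integrable, and $Y^{U_c}$ contains the Alvis–Curtis dual $\tau^*$ of $\tau$.

Give an Iwahori subgroup volume $1$, and let $N$ be the number of positive roots of $\mathbf L_c$. Then $\mathrm{vol}\,P_c\asymp q^N$ and $\dim\tau^*\asymp q^{N-a(\tau)}$. For a unit vector $v\in\tau^*$, Schur orthogonality on $\mathbf G(\mathsf k)$ and on $P_c$ gives
$$\frac1{\deg Y}=\int_{\mathbf G(\mathsf k)}|\langle gv,v\rangle|^2\,dg\ \ge\int_{P_c}|\langle gv,v\rangle|^2\,dg=\frac{\mathrm{vol}\,P_c}{\dim\tau^*}\asymp q^{a(\tau)}.$$

By the Hiraga–Ichino–Ikeda formula, proved for these representations in [FOS], $\deg Y$ is a positive constant independent of $q$, times a normalization of Haar measure, times
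$$|\gamma(0,\mathrm{Ad}\circ\phi_Y)|=q^{\frac12\dim\mathbb O^\vee_Y}\prod_j\frac{1-q^{-e_j}}{1-q^{-e_j-1}}.$$
Here the $2e_j+1\ge3$ are the dimensions of the $\mathfrak{sl}_2$-summands of $\mathfrak g^\vee$. The Steinberg representation has the regular orbit and has degree $\asymp1$. Comparing with it gives $\deg Y\asymp q^{-a(\mathbb O^\vee_Y)}$, and the claim follows. ∎

## 4. Classical groups

In type $A$ we have $\mathbf G=\mathrm{PGL}_r(\mathsf D)$, with $\mathsf D$ a division algebra of degree $\ell$. Then $W_L=S_r$, and the representation $\lambda$ has orbit $(\ell\lambda_1,\ell\lambda_2,\dots)$. The only distinguished orbit comes from the trivial representation, for which (A) is clear. Lemma 3.4 gives (A) in general. The type $\tau_\lambda$ of $\mathrm{GL}_r(\mathbb F_{q^\ell})$ has the orbit above, and every type is extremal. This gives (B).

We turn to types $B$, $C$, $D$.

### 4.1. Splitting a sequence

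For a sequence $z$, write $S_i(z)=z_1+\dots+z_i$. Its $i$th *gap* is $z_i-z_{i+1}$, and a zero gap is a *tie*. Irreducible representations of $W(B_n)$ are bipartitions $(\alpha,\beta)$, with $((n),\emptyset)$ trivial. Let $Z_{r,m}(\alpha,\beta)$ be the decreasing rearrangement of the two *rows*
$$(\alpha_i+m-ri)_{i\ge1},\qquad(\beta_i-ri)_{i\ge1}.$$
Let $m=m_1+m_2$, where $m_1,m_2\ge0$, $m_1\in\mathbb Z$, and either

- **(I)** $m_1-m_2\in\{0,1\}$, or
- **(II)** $m_2=m_1\pm\frac12$.

**Lemma 4.1.** *Let $E\in\mathrm{Irr}\,W(B_n)$ and $z=Z_{2,m}(E)$. For a constituent $F_1\boxtimes F_2$ of $E$ on some $W(B_{n_1})\times W(B_{n_2})$ with $n_1+n_2=n$, put $z^j=Z_{1,m_j}(F_j)$.*

1. *We have $S_i(z)\le S_i(z^1)+S_i(z^2)$ for all $i$.*
2. *For some constituent, $z=z^1+z^2$ and the following holds at each gap $g$ of $z$. In case (I), exactly $\max(0,2-g)$ of the sequences $z^1,z^2$ have a tie there. In case (II), $z^1$ has a tie there only if $g=\frac12$.*

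*Proof.* Write $E=(\alpha,\beta)$ and $F_j=(\alpha^j,\beta^j)$. The multiplicity of $F_1\boxtimes F_2$ is the product $c^\alpha_{\alpha^1\alpha^2}c^\beta_{\beta^1\beta^2}$ of Littlewood–Richardson coefficients. If it is nonzero, then $\alpha\le\alpha^1+\alpha^2$ and $\beta\le\beta^1+\beta^2$ in dominance order. It equals $1$ when both are equalities.

(1) The sum $S_i(z)$ consists of the first $u$ entries of one row and the first $i-u$ of the other, for some $u$. It is bounded by the sum of the corresponding entries for $F_1$ and $F_2$, and hence by $S_i(z^1)+S_i(z^2)$.

(2) It suffices to write $z=z^1+z^2$ with both summands weakly decreasing, so that along each row of $z$ each $z^j$ decreases by positive integers and eventually agrees with that row of $Z_{1,m_j}(\emptyset,\emptyset)$. Indeed, $z^j$ then comes from a bipartition, with $\alpha=\alpha^1+\alpha^2$ and $\beta=\beta^1+\beta^2$.

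In case (I), take $z^1=\lceil z/2\rceil$ and $z^2=\lfloor z/2\rfloor$. Entries in one row of $z$ differ by at least $2$, so all the conditions are immediate.

In case (II), each gap of $z$ is $\frac12$ or at least $\frac32$, and no two consecutive gaps equal $\frac12$. Let $z^1$ have gap $0$ where $z$ has gap $\frac12$, and gap $1$ elsewhere. Far out, the entries of $z$ come in pairs $\{-2i,\ m-2(i+m_1)\}$ at distance $\frac12$. Normalize $z^1$ to take the value $-i=m_1-(i+m_1)$ on this pair. Then $z^1$ is integral and strictly decreasing along each row, and $z^2=z-z^1$ is strictly decreasing. Both have the required tails. ∎

### 4.2. Orbits and families

The blocks are as follows [L2, L4]. A *spin block* is one on which the kernel of $\mathrm{Spin}\to\mathrm{SO}$ acts nontrivially.

| Block of $G^\vee$ | Cuspidal factor | $m$ | Case |
|---|---|---|---|
| $\mathrm{Sp}$ | $\mathrm{Sp}(k(k+1))$ | $2k+1$ | (I) |
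| $\mathrm{Spin}$, non-spin block | $\mathrm{Spin}(k^2)$ | $2k$ | (I) |
| $\mathrm{Spin}$, spin block | $\mathrm{Spin}(k(k+1)/2)$ | $k+\frac12$ | (II) |

Put $\kappa=1$ in case (I) and $\kappa=2$ in case (II). The Hecke algebra has type $\widetilde C_n$ and parameters $(q^{\kappa m_1},q^\kappa,\dots,q^\kappa,q^{\kappa m_2})$. We have $W_L=W(B_n)$, and $\mathcal W_c=W(B_{n_1})\times W(B_{n_2})$ at a vertex.

In case (I), $\mathbf L_c$ has two orthogonal or symplectic factors. In case (II), $\mathbf L_c(\mathbb F_q)$ is isogenous to $H(\mathbb F_{q^2})\times\mathrm U_N(\mathbb F_q)$ with $H$ orthogonal or symplectic. We count $H$ as two factors.

When $m$ or $m_j$ is zero, the corresponding Weyl group is replaced by its subgroup of type $D$. This does not affect the sequences. The only $E$ that then fail to extend to $W(B_n)$ belong to trivial local systems, and Lemma 3.3 covers them.

For an orthogonal or symplectic partition $\lambda$, let $(\alpha,\beta)$ be the Springer representation of the trivial local system, with $|\alpha|\ge|\beta|$ in type $D$. Put $x(\lambda)=(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$. The usual algorithm [Ca, §13.3] amounts to
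$$S_i(x(\lambda))=\big\lfloor (S_i(\lambda)+\delta_i)/2\big\rfloor. \tag{4.1}$$
Here $\delta_i=0$ for even $i$, and $\delta_i=-1,0,1$ in types $B,C,D$ for odd $i$. The numerator is even whenever $\lambda_i>\lambda_{i+1}$, and dominance need only be tested at such $i$. Hence
$$S_i(x(\lambda))\le S_i(x(\lambda'))\text{ for all }i\quad\Longrightarrow\quad\lambda\le\lambda'. \tag{4.2}$$

The generalized Springer correspondence reads
$$Z_{2,m}(E)=\tfrac1\kappa\,x(\mathbb O^\vee(E))+w, \tag{4.3}$$
where $w$ is independent of $E$ and $w_{i+2}=w_i-2$. In case (I), this is the rule that symbols with the same entries belong to the same orbit [L2, §§12–13]. In case (II), it is the closed formula of [L6, §14]. After sorting, and up to a common constant, that formula assigns $\frac{\lambda_i+1}4-i$ to an odd part $\lambda_i$. It assigns $\frac{\lambda_i}4-i$ and $\frac{\lambda_i}4-i-\frac12$ to a pair of even parts $\lambda_i=\lambda_{i+1}$. Comparison with (4.1) gives (4.3).

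Now let $\tau=\tau_{F_1\boxtimes F_2}$. On an orthogonal or symplectic factor, let $x^j$ be the sequence of the special representation in the family. On the unitary factor, let $\mu$ be the partition labelling the character. The description of families by symbols, and of unitary series by $2$-quotients [L1; Ca, §13.8], gives respectively
$$Z_{1,m_j}(F_j)=x^j+w^j,\qquad Z_{1,m_2}(F_2)=\tfrac12\mu+w^2. \tag{4.4}$$
Here $w^j$ is independent of $F_j$. Its gaps are $1,0,1,0,\dots$ in types $B$ and $C$, they are $0,1,0,1,\dots$ in type $D$, and they all equal $\frac12$ in the unitary case.

Truncated induction adds sequences [L7]. So $x(\mathbb O^\vee(\tau))$ is $x^1+x^2$ in case (I) and $2x^1+\mu$ in case (II). By Lemma 4.1(2), $w$ and $w^1+w^2$ agree far out, and hence everywhere by periodicity. Therefore
$$z^1+z^2=\tfrac1\kappa\,x(\mathbb O^\vee(\tau))+w. \tag{4.5}$$

### 4.3. Proof of Theorem 3.1

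Let $\tau$ be a type at a vertex occurring in $E$. By Lemma 4.1(1), (4.2), (4.3) and (4.5), the partition of $\mathbb O^\vee(\tau)$ dominates that of $\mathbb O^\vee(E)$. A distinguished orbit is not very even, so this proves (A) for distinguished orbits. Lemma 3.4 proves it for the others.

For (B), take $\tau$ from Lemma 4.1(2). The two orbits then have the same partition, so they are equal by (A). It remains to show that $\tau$ is extremal.

Let $\nu$ be the wavefront partition of an orthogonal or symplectic factor. In types $B$ and $C$, its transpose $\nu^t$ is the special partition with sequence $x^j$. In type $D$, it is the symplectic partition with sequence $x^j$, whose $D$-collapse is the special partition.

Apply (4.1) to $\nu^t$. In types $C$ and $D$, the numerator is odd exactly when $x^j_{i+1}=x^j_i+1$. In type $B$, it is odd exactly when $i$ is even and $x^j_{i+1}=x^j_i$. By (4.4), these are precisely the ties of $z^j$ at odd $i$ in type $C$, and at even $i$ in types $B$ and $D$.

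The partition of $\mathbb O=\mathrm{pr}_1\xi(\tau)$ is the union of the partitions $\nu$, together with two copies of $\mu^t$ in case (II). Transposition turns unions into sums, so
$$S_i(\mathbb O^t)=2S_i\big(x(\mathbb O^\vee(\tau))\big)+\gamma_i+\varepsilon_i\,t_i. \tag{4.6}$$
Here $\gamma_i$ and $\varepsilon_i\in\{0,1\}$ depend only on $i$ and the Dynkin type of $\mathbf G$. The number $t_i\in\{0,1,2\}$ counts the orthogonal or symplectic factors with a tie at $i$.

Formula (4.6) also applies to the family in (2.3) that gives $D(\mathbb O^\vee(E),1)$. Denote its tie counts by $t_i'$, and let $\Delta_i$ be the sum of the $i$th gaps of its two sequences. These gaps are nonnegative integers, so $t_i'\ge\max(0,2-\Delta_i)$. The number $\Delta_i$ depends only on $x(\mathbb O^\vee(E))$, so we can compute it from $\tau$.

- In case (I), $\Delta_i$ is the $i$th gap of $z$. Thus $t_i=\max(0,2-\Delta_i)$.
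- In case (II), $\Delta_i$ is twice the gap of $z^1$ plus the gap of $\mu$. If $z^1$ has a tie, then $z^2$ has gap $\frac12$, so $\mu$ has a tie and $\Delta_i=0$.

In both cases $t_i\le t'_i$. By (4.6), the partition of $\mathbb O$ dominates that of $d(\mathbb O^\vee(E))$. By (2.1), $\mathbb O\le d(\mathbb O^\vee(E))$. So the two orbits are equal, and $\tau$ is extremal. ∎

## 5. Exceptional groups

The blocks are the Iwahori blocks and five supercuspidal blocks [L2, L4]. Data on orbits and unipotent characters are taken from [Ca, Ch. 13], and values of $d_S$ from [So].

### 5.1. Supercuspidal blocks

Here $W_L$ is trivial and the only type is $\sigma$. For $G_2$, $F_4$, $E_8$ it lives on a hyperspecial parahoric. For the non-split forms of $E_6$ and $E_7$ it lives on ${}^3D_4$ and ${}^2E_6$ respectively [L4]. Thus $\xi(\sigma)=(\mathbb O,1)$, where $\mathbb O$ is, in the same order,
$$G_2(a_1),\quad F_4(a_3),\quad E_8(a_7),\quad A_2,\quad D_4(a_1).$$
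These orbits are special. Their duals are $G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$, $E_6(a_3)$, $E_7(a_5)$, which carry the cuspidal local systems. So (A) and (B) hold.

### 5.2. Split groups

Lemma 3.3 gives (A), and gives (B) when $A(\mathbb O^\vee)=1$. By Theorem 2.2(2), it suffices to find for each other orbit an extremal family at a vertex, with orbit $\mathbb O^\vee$ and with $|\mathcal G_{\mathcal F}|=|A(\mathbb O^\vee)|$.

If $\mathbb O^\vee$ is special and $A(\mathbb O^\vee)=\bar A(\mathbb O^\vee)$, take its own family at a hyperspecial vertex. Sixteen orbits remain. In each row below, $\mathbb O_\tau$ saturates to $d(\mathbb O^\vee)$ and has Sommers dual $\mathbb O^\vee$. Both finite groups are $S_3$ in the starred rows and $S_2$ in the others.

| $\mathbf G$ | $\mathbb O^\vee$ | $\mathbf L_c$ | $\mathbb O_\tau$ | $d(\mathbb O^\vee)$ |
|---|---|---|---|---|
| $F_4$ | $F_4(a_2)$ | $C_3A_1$ | $(2^2,1^2)\times(2)$ | $A_1+\tilde A_1$ |
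| | $C_3(a_1)$ | $C_3A_1$ | $(4,2)\times(2)$ | $F_4(a_3)$ |
| | $B_2$ | $B_4$ | $(5,3,1)$ | $F_4(a_3)$ |
| | $A_2$ | $B_4$ | $(7,1^2)$ | $B_3$ |
| $E_7$ | $E_7(a_4)$ | $D_6A_1$ | $(3^2,2^2,1^2)\times(2)$ | $A_2+2A_1$ |
| | $A_3+A_2$ | $D_6A_1$ | $(7,3,1^2)\times(2)$ | $D_5(a_1)+A_1$ |
| $E_8$ | $E_8(b_4)$ | $E_7A_1$ | $(A_2+A_1)\times(2)$ | $A_2+2A_1$ |
| | $E_7(a_4)$ | $E_7A_1$ | $D_5(a_1)\times(2)$ | $D_5(a_1)+A_1$ |
| | $E_7(a_5)^*$ | $E_7A_1$ | $E_7(a_5)\times(2)$ | $E_8(a_7)$ |
| | $E_8(b_6)^*$ | $E_6A_2$ | $D_4(a_1)\times(3)$ | $D_4(a_1)+A_2$ |
| | $E_6(a_3)+A_1$ | $E_6A_2$ | $E_6(a_3)\times(3)$ | $E_8(a_7)$ |
| | $D_7(a_1)$ | $D_8$ | $(4^2,3^2,1^2)$ | $A_3+A_2$ |
| | $D_5+A_2$ | $D_8$ | $(5^2,3^2)$ | $A_4+A_2$ |
| | $D_6(a_2)$ | $D_8$ | $(7,5,3,1)$ | $E_8(a_7)$ |
| | $D_4+A_2$ | $D_8$ | $(7^2,1^2)$ | $A_6$ |
| | $A_3+A_2$ | $D_8$ | $(11,3,1^2)$ | $D_7(a_1)$ |

### 5.3. The non-split forms of $E_6$ and $E_7$

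*Proof of (A).* By Lemmas 3.4 and 3.5, we may assume that $\mathbb O^\vee(E)$ is distinguished and that $\dim\mathbb O^\vee(\tau)\ge\dim\mathbb O^\vee(E)$. The closure diagrams then give $\mathbb O^\vee(\tau)\ge\mathbb O^\vee(E)$, with two possible exceptions in $E_7$: the orbit $D_5$ against $E_7(a_5)$, and the orbit $E_6$ against $E_7(a_3)$.

These would force $\mathrm{pr}_1\xi(\tau)$ to be $(A_3+A_1)''$ or $(3A_1)''$. But $\mathbb O_\tau$ has an $\mathbb F_q$-point, so $\mathrm{pr}_1\xi(\tau)$ meets $\mathfrak g(\mathsf k)$. Its weighted Dynkin diagram therefore vanishes on the anisotropic kernel, which consists of the Bourbaki nodes $2,5,7$. Both orbits have weight $2$ at node $7$, so neither can occur. ∎

*Proof of (B).* By (A), a type occurring in $E$ has $a(\tau)\le a(\mathbb O^\vee(E))$, and equality forces $\mathbb O^\vee(\tau)=\mathbb O^\vee(E)$. So it suffices to choose an extremal type $\tau(E)$ occurring in each $E$ such that
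$$\sum_Ea(\tau(E))=\sum_Ea(\mathbb O^\vee(E)).$$
We start from the type $\tau_E$ at the special vertex, where $\mathcal W_c=W_L$, and make a few replacements. The types we keep have $\xi=(\mathbb O,1)$ with $\mathbb O$ special, so they are extremal.

**Type $E_6$.** Here $\mathcal W=\widetilde G_2$, with parameters $(q^3,q^3,q)$. The six orbits in the block have $a$-values $0,1,3,4,9,12$ [Sp]. The principal series of ${}^3D_4$ has $a$-values $0,1,3,3,7,12$.

One two-dimensional $E$, with value $3$, contains the sign character of $A_1\times\tilde A_1$. For it we use the Steinberg type of $4A_1$. This has $a=4$, $\mathrm{pr}_1\xi=A_2$ and $\mathbb O^\vee(\tau)=A_5$.

The linear character with value $7$ is $-1$ on the reflections of parameter $q^3$. For it we use the Steinberg type of $3A_2$. This has $a=9$, $\mathrm{pr}_1\xi=D_4(a_1)$ and $\mathbb O^\vee(\tau)=2A_2+A_1$.

Both new types are extremal, and the two lists now agree.

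**Type $E_7$.** Here $\mathcal W=\widetilde F_4$, with parameters $(q^2,q^2,q^2,q,q)$. Call the reflections of parameter $q^2$ long. With exponents denoting multiplicities, the twenty-five values $a(\mathbb O^\vee(E))$ are [Sp]
$$0,1,2,3^2,4,5^2,6^2,7^2,8,9^2,12^2,13,15^2,16,20,21,28,36. \tag{5.1}$$
The principal series of ${}^2E_6$ has $a$-values
$$0,1,2,3^4,5,6^2,7^5,10,11,12,15^4,20,25,36. \tag{5.2}$$

We replace ten types. Nine of the new ones live at the vertex ${}^2A_7$, where $\mathcal W_c=W(B_4)$. Let $V$ be the reflection representation of $W(F_4)$, and put $S=\mathrm{Sym}^2V-1$. Let $R$ and $R'$ be the two-dimensional irreducible representations that are trivial on the short and on the long reflections respectively. Let $\epsilon$ be the character equal to $-1$ on the long reflections and $1$ on the short ones. On $W(B_4)$,
$$V=(3,1),\quad S=(2,2)+(31,\emptyset),\quad R=(22,\emptyset),\quad R'=(4,\emptyset)+(\emptyset,4),\quad\epsilon=(1^4,\emptyset).$$

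In the table, juxtaposition means tensor product, and primes are omitted from Carter's labels. The bipartition $F$ occurs in $E$. It determines $\mu$ by (4.4) with $m_2=\frac12$, and then $\mathbb O_\tau=\mu^t$. The last row uses the Steinberg type at the vertex $3A_2$, and there $E$ is the Macdonald representation of $A_2\times\tilde A_2$.

| $E$ | Old $a$ | $F$ | $\mathbb O_\tau$ | New $a$ | $\mathrm{pr}_1\xi$ | $\mathbb O^\vee(\tau)$ |
|---|---|---|---|---|---|---|
| $S=\phi_{9,2}$ | 3 | $(2,2)$ | $(2^4)$ | 4 | $A_2$ | $D_6$ |
| $R=\phi_{2,4}$ | 3 | $(22,\emptyset)$ | $(3,2^2,1)$ | 5 | $A_2+2A_1$ | $E_7(a_4)$ |
| $VRR'=\phi_{16,5}$ | 7 | $(1,21)$ | $(4,2^2)$ | 8 | $D_4(a_1)$ | $D_6(a_2)$ |
| $RR'=\phi_{4,8}$ | 7 | $(\emptyset,22)$ | $(4,3,1)$ | 9 | $A_3+A_2$ | $D_5(a_1)+A_1$ |
| $S\epsilon=\phi_{9,6}$ | 10 | $(11,11)$ | $(4^2)$ | 12 | $A_4$ | $D_4+A_1$ |
| $V\epsilon=\phi_{4,7}$ | 11 | $(111,1)$ | $(5,3)$ | 13 | $A_4+A_2$ | $A_3+A_2+A_1$ |
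| $VR'\epsilon=\phi_{8,9}$ | 15 | $(1,111)$ | $(6,2)$ | 16 | $E_6(a_3)$ | $A_3+2A_1$ |
| $\epsilon=\phi_{1,12}$ | 15 | $(1^4,\emptyset)$ | $(7,1)$ | 21 | $A_6$ | $A_2+3A_1$ |
| $R'\epsilon=\phi_{2,16}$ | 25 | $(\emptyset,1^4)$ | $(8)$ | 28 | $E_6(a_1)$ | $4A_1$ |
| $\phi_{6,6}$ | 7 | $\mathrm{sgn}$ | regular | 9 | $D_4(a_1)$ | $A_5+A_1$ |

In every row $\mathrm{pr}_1\xi=d(\mathbb O^\vee(\tau))$, so the new types are extremal. The replacements turn (5.2) into (5.1). This proves (B), and completes the proof of Theorem 3.1. ∎
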